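\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\e{\mathrm{e}}\def\eps{\varepsilon}\def\p{\partial}\def\dif{\mathrm{d}}
\def\mE{\mathbb{E}}\def\mR{\mathbb{R}}\def\cL{\mathcal{L}}\def\cW{\mathcal{W}}
\def\cT{\mathcal{T}}\def\cY{\mathcal{Y}}\def\sP{\mathscr{P}}\def\sL{\mathscr{L}}
\def\sE{\mathscr{E}}\def\sd{\mathsf{d}}\def\bv{\mathbf{v}}\def\bk{\mathbf{k}}
\def\Ent{\mathrm{Ent}}\def\KL{\mathrm{KL}}\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

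\title[Wasserstein rates in diffusion approximation]{Wasserstein rates in the diffusion approximation of fully coupled McKean--Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study slow-fast McKean--Vlasov systems with a singular drift in the slow equation. Every coefficient may depend on both components and on their joint law, and both noises may degenerate. We identify the homogenized equation and prove convergence of the slow marginals in the quadratic Wasserstein distance. The error has the optimal order $\eps$ if the initial slow law has finite entropy, or if the homogenized equation is uniformly elliptic. With neither condition it is $O(\eps\sqrt{\log(1/\eps)})$. The proof bounds the distance of the fast motion from local equilibrium by the entropy dissipation of the slow law.
\end{abstract}

\maketitle

\section{Introduction and main result}

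Let $d=d_1+d_2$ and write $z=(x,y)\in\mR^{d_1}\times\mR^{d_2}$. We denote by $\sP_2(\mR^d)$ the probability measures with finite second moment, by $\cW_2$ the quadratic Wasserstein distance, and by $\cL_\vartheta$ the law of a random variable $\vartheta$. For $\eps\in(0,1]$ we consider
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X^\eps_t&=F(Z^\eps_t,m^\eps_t)\dif t+\eps^{-1}H(Z^\eps_t,m^\eps_t)\dif t+G(Z^\eps_t,m^\eps_t)\dif W^1_t,& X^\eps_0&=\xi,\\
\dif Y^\eps_t&=\eps^{-1}c(Z^\eps_t,m^\eps_t)\dif t+\eps^{-2}b(Z^\eps_t,m^\eps_t)\dif t+\eps^{-1}\sigma(Z^\eps_t,m^\eps_t)\dif W^2_t,& Y^\eps_0&=\eta,
\end{aligned}\right.
\end{equation}
where $Z^\eps_t=(X^\eps_t,Y^\eps_t)$ and $m^\eps_t=\cL_{Z^\eps_t}$ is the \emph{joint} law. Here $W=(W^1,W^2)$ is a standard Brownian motion in $\mR^{d_1}\times\mR^{d_2}$. The pair $(\xi,\eta)$ is independent of $W$ and has moments of all orders.

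For It\^o equations the limit $\eps\to0$ is classical; see \cite{PV}, and \cite{RX,XZ} for weak rates under non-degeneracy assumptions. Dependence on the law of the slow component was treated in \cite{BS,HLS}. Our starting point is the theorem of Li, Wu and Xie \cite[Theorem 1.1]{LWX}, who allow dependence on both marginal laws. By means of a Poisson equation on Wasserstein space, they prove
\begin{equation}\label{old}
|\varphi(\cL_{X^\eps_t})-\varphi(\cL_{\bar X_t})|\le C_{T}\,\eps
\end{equation}
for functionals $\varphi$ with three Lions derivatives. They assume that $b$ and $\sigma$ do not depend on $x$, and that all coefficients have up to six bounded derivatives. If $b$ depends on $x$ as well as on the fast law, the fast equilibria above different points $x$ interact. In the averaging regime $H=c=0$ this effect was analysed by Hou, Li and Xie \cite{HLX} and by Aleksian and Ottobre \cite{AO}.

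This paper has two aims. The first is to treat full coupling in the presence of the singular drift $\eps^{-1}H$. The second is to replace \eqref{old} by a bound on $\cW_2$ itself. This cannot be done by mollifying test functions: a weak error $\eps$ that costs three derivatives yields only $\eps^{1/3}$ for Lipschitz functions (compare the Wasserstein rates in \cite{Li}). As far as we know, the $\cW_2$ rates below are new in this generality even when the coefficients do not depend on the law.

We first describe the limit. As in \cite{AO}, the slow component is frozen as a random variable. Given $\vartheta=(X,Y)$ with law $m$, let $Z^\vartheta_t=(X,Y^\vartheta_t)$ solve
\begin{equation}\label{frozen}
\dif Y^\vartheta_t=b(Z^\vartheta_t,m_t)\dif t+\sigma(Z^\vartheta_t,m_t)\dif W^2_t,\qquad Y^\vartheta_0=Y,\qquad m_t=\cL_{Z^\vartheta_t}.
\end{equation}
Let $Z^{z,m}_t=(x,Y^{z,m}_t)$ solve the same equation with the same flow $(m_t)$, but started from $z$. Put $\cT_tf(z,m)=\mE f(Z^{z,m}_t,m_t)$. Writing $\p_mf=(\p^x_mf,\p^y_mf)$ for the Lions derivative, the generator of $\cT_t$ is
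\[
\sL_0f=b\cdot\p_yf+\tfrac12\sigma\sigma^*:\p_y^2f+\int\Big[b(\tilde z,m)\cdot\p^y_mf(\tilde z)+\tfrac12\sigma\sigma^*(\tilde z,m):\p_{\tilde y}\p^y_mf(\tilde z)\Big]m(\dif\tilde z).
\]
Under the assumptions below, for each $\mu\in\sP_2(\mR^{d_1})$ equation \eqref{frozen} has exactly one invariant law $m^\mu(\dif z)=\mu(\dif x)\zeta^{x,\mu}(\dif y)$ with first marginal $\mu$. The centering condition is
\begin{equation}\label{cen}
\int H(x,y,m^\mu)\,\zeta^{x,\mu}(\dif y)=0\qquad\text{for all }x,\mu,
\end{equation}
and the corrector is the probabilistic solution $\Phi:=\int_0^\infty\cT_tH\,\dif t$ of $\sL_0\Phi=-H$. Regard $(H,c)$ as a vector in $\mR^d$ and define
\begin{align*}
B(z,m)&:=F(z,m)+\p_z\Phi(z,m)\cdot(H,c)(z,m)+\int\p_m\Phi(z,m)(\tilde z)\cdot(H,c)(\tilde z,m)\,m(\dif\tilde z),\\
\Sigma(z,m)&:=\big(G,\ \p_y\Phi\,\sigma\big)(z,m)\in\mR^{d_1\times d},\\
\bar B(x,\mu)&:=\int B(x,y,m^\mu)\zeta^{x,\mu}(\dif y),\qquad
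\bar A(x,\mu):=\int\Sigma\Sigma^*(x,y,m^\mu)\zeta^{x,\mu}(\dif y).
\end{align*}
With $\Theta:=\bar A^{1/2}$, the homogenized equation is
\begin{equation}\label{ave}
\dif\bar X_t=\bar B(\bar X_t,\bar\mu_t)\dif t+\Theta(\bar X_t,\bar\mu_t)\dif W^1_t,\qquad\bar X_0=\xi,\qquad\bar\mu_t=\cL_{\bar X_t}.
\end{equation}

We work under three assumptions.

\smallskip\noindent{\bf(H1)} $F,H,G,c,b,\sigma$ are Lipschitz on $\mR^d\times\sP_2(\mR^d)$, and $G,c,\sigma$ are bounded.

\smallskip\noindent{\bf(H2)} There are $c_2>c_1\ge0$ such that for all $x,y,y'$ and all square integrable $X,Y,Y'$, with $m=\cL_{(X,Y)}$ and $m'=\cL_{(X,Y')}$,
\begin{multline*}
2\<b(x,y,m)-b(x,y',m'),y-y'\>+|\sigma(x,y,m)-\sigma(x,y',m')|^2\\
\le c_1\mE|Y-Y'|^2-c_2|y-y'|^2.
\end{multline*}

\noindent{\bf(H3)} Either $H\equiv0$, or \eqref{cen} holds and $H,b,\sigma\in C^2_{b,\rm Lip}$. The latter means that all derivatives of total order one or two (in $z$, in $m$, and in the variable created by $\p_m$) exist and are bounded and Lipschitz.

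\begin{theorem}\label{main}
Assume {\bf(H1)}--{\bf(H3)} and let $T>0$. Then $\bar B$ and $\Theta$ are Lipschitz, so that \eqref{ave} is well posed. Moreover, the following hold with $C_T$ independent of $\eps\in(0,1]$.

\noindent{\rm(i)} With no further assumption,
\[
\sup_{t\le T}\cW_2(\cL_{X^\eps_t},\cL_{\bar X_t})\le C_T\,\eps\sqrt{\log(\e/\eps)}.
\]
{\rm(ii)} If $\xi$ has a density $\rho$ with $\int\rho\log\rho<\infty$, then
\begin{equation}\label{sharp}
\sup_{t\le T}\cW_2(\cL_{X^\eps_t},\cL_{\bar X_t})\le C_T\,\eps.
\end{equation}
{\rm(iii)} If $\bar A$ is uniformly positive definite, then \eqref{sharp} holds for every $\xi$.

\noindent In {\rm(i)} and {\rm(ii)}, the joint law error $\big(\int_0^T\cW_2(m^\eps_t,m^{\bar\mu_t})^2\dif t\big)^{1/2}$ obeys the same bounds.
\end{theorem}

\begin{remark}
(a) The order in \eqref{sharp} is optimal. Take $d_1=d_2=1$, $F=c=0$, $G=\sigma=1$, $H=y$, $b=-y$ and $\eta=1$. Then $\mE X^\eps_t-\mE\bar X_t=\eps(1-\e^{-t/\eps^2})$ for any $\xi$.

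(b) In the setting of \cite{LWX}, {\bf(H2)} is the dissipativity condition used there, and $m^\mu=\mu\otimes\zeta^\mu$. The term $\p^x_m\Phi\cdot H$ averages to zero by \eqref{cen}, while $\p_y\Phi\,\sigma\sigma^*\p_y\Phi^*$ has the same average as $H\Phi^*+\Phi H^*$. So \eqref{ave} is the limit found in \cite{LWX}, and \eqref{sharp} gives \eqref{old} for every Lipschitz $\varphi$. We require $G,c,\sigma$ to be bounded. The function classes of \cite{LWX} only bound derivatives, but the proof there also needs products such as $GG^*$, $\sigma\sigma^*$ and $c\cdot\p_y\Phi$ to have bounded derivatives.

(c) We have not determined whether the logarithm in (i) can be removed when $\xi$ is singular \emph{and} $\bar A$ degenerates. In that case, for the systems and the smooth $\varphi$ of \cite{LWX}, estimate \eqref{old} is better by this factor. The same factor occurs in the Wasserstein bounds of \cite{AJK} for the Euler scheme and of \cite{EMZ} for the central limit theorem.
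\end{remark}

Under full coupling the term $\p^x_m\Phi\cdot H$ survives. It can create a mean-field drift even when $F=c=0$.

\begin{example}
Let $d_1=d_2=1$, $F=G=c=0$, $b=-y$, $\sigma=\sqrt2\,s(x)$ and $H=y+\int\sin\tilde y\,m(\dif\tilde z)$. Here $s\ge0$ is bounded together with three derivatives, and may vanish. Then $\zeta^{x,\mu}=N(0,s(x)^2)$ and $\Phi=y+\int\phi\,\dif m$, where
\[
\phi(x,y)=\int_0^\infty\sin(\e^{-t}y)\,\e^{-s(x)^2(1-\e^{-2t})/2}\dif t.
\]
Integrating $y\,\p_x\phi$ against $\zeta^{x,\mu}$, we find the limit
\[
\dif\bar X_t=-\tfrac23\,\mE\big[(s^3s'\e^{-s^2/2})(\bar X_t)\big]\dif t+\sqrt2\,s(\bar X_t)\dif W^1_t .
\]
\end{example}

We take from \cite{LWX} the idea of a corrector on Wasserstein space, and use it only to remove $\eps^{-1}H$. We then compare \eqref{ave} with the Markovian projection of the slow motion. The combination of such a projection with Talagrand's inequality and entropy dissipation comes from the theory of coarse-graining \cite{LL,DLPSS,HNS}, where it relies on a logarithmic Sobolev inequality for the conditional laws of a stationary measure. Here there may be no stationary measure and no densities. Instead, we smooth the slow variable at scale $\eps$ with a band-limited kernel. Further Gaussian smoothing turns transport errors in $x$ into entropy errors in $y$, and band-limitedness allows this extra smoothing to be undone.

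Section 2 treats the frozen equation and the corrector. Section 3 contains the fluctuation estimates, and Section 4 completes the proof of Theorem \ref{main}. Three auxiliary lemmas are proved in the Appendix.

\medskip\noindent{\bf Notations.}
We write $a\lesssim a'$ for $a\le Ca'$ with $C$ independent of $\eps$. The constant $\lambda>0$ may decrease from line to line. Matrices carry the Hilbert--Schmidt norm, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $\<x\>=(1+|x|^2)^{1/2}$. Densities are identified with measures, $\Ent(\rho)=\int\rho\log\rho$, and $\KL$ is relative entropy. We let $\gamma$ be the standard Gaussian density on $\mR^{d_1}$, and put $f_\delta=\delta^{-d_1}f(\cdot/\delta)$. Probability spaces are enlarged when needed. The weight
\[
\Lambda(z,m):=1+|b(z,m)|+\|b(\cdot,m)\|_{L^2(m)}
\]
is Lipschitz and satisfies $\|\Lambda(\cdot,m)\|_{L^2(m)}\le2\Lambda(z,m)$ for every $z$. For random matrices $M,M'$ we shall use
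\begin{equation}\label{AY}
\big|(\mE MM^*)^{1/2}-(\mE M'M'^*)^{1/2}\big|^2\le2\,\mE|M-M'|^2 .
\end{equation}
This is the inequality $\||\mathsf T|-|\mathsf T'|\|_{HS}\le\sqrt2\|\mathsf T-\mathsf T'\|_{HS}$ of \cite{AY}, applied to the operators $v\mapsto M^*v$ and $v\mapsto M'^*v$ with values in $L^2$.

\section{Poisson equation on Wasserstein space}

\subsection{The frozen equation}
Let $m=\cL_{(X,Y)}$ and $m'=\cL_{(X',Y')}$. Insert the intermediate point $(x,y',\cL_{(X,Y')})$ and use {\bf(H1)}, {\bf(H2)} and Young's inequality. This gives $p_0>2$ and $c_2'>c_1'\ge0$ such that
\begin{multline}\label{dis}
2\<b(z,m)-b(z',m'),y-y'\>+(p_0-1)|\sigma(z,m)-\sigma(z',m')|^2\\
\le c_1'\mE|Y-Y'|^2-c_2'|y-y'|^2+C\big(|x-x'|^2+\mE|X-X'|^2\big).
\end{multline}

\begin{lemma}\label{erg}
For each $\mu$ there is a unique invariant law $m^\mu$ of \eqref{frozen} with first marginal $\mu$. Extend $W^2$ to negative times. The It\^o equation with coefficients $(b,\sigma)(x,\cdot,m^\mu)$ has a unique invariant law $\zeta^{x,\mu}$ and a stationary solution $\cY^{x,\mu}_t$, measurable in $x$, and $m^\mu=\mu(\dif x)\zeta^{x,\mu}(\dif y)$. If $m$ has first marginal $\mu$ and $p\ge2$, then
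\begin{gather}
\|\cY^{x,\mu}_t-\cY^{x',\mu'}_t\|_{p_0}+\cW_2(m^\mu,m^{\mu'})\lesssim|x-x'|+\cW_2(\mu,\mu'),\label{lip}\\
\|Y^{z,m}_t-\cY^{x,\mu}_t\|_2+\cW_2(m_t,m^\mu)\lesssim\e^{-\lambda t}\Lambda(z,m),\label{mix}\\
\|\Lambda(Z^{z,m}_t,m_t)\|_p\le C_p\big(1+\e^{-\lambda t}\Lambda(z,m)\big),\qquad\|\Lambda(x,\cY^{x,\mu}_t,m^\mu)\|_p\le C_p,\label{mom}\\
\cW_2(\nu,\zeta^{x,\mu})^2\lesssim\KL(\nu|\zeta^{x,\mu})\quad\text{for all }\nu.\label{tal}
\end{gather}
\end{lemma}

\begin{proof}
The laws with first marginal $\mu$ form a complete space for the $L^2(\mu)$ norm of the $\cW_2$ distance between their conditional laws. By {\bf(H2)} and synchronous coupling, $m\mapsto m_t$ contracts this distance exponentially. This gives $m^\mu$. In time $t\le1$ the flow moves $m$ by at most $C(1+\|b(\cdot,m)\|_{L^2(m)})$, so $\cW_2(m_t,m^\mu)\lesssim\e^{-\lambda t}\Lambda(z,m)$.

By \eqref{dis} the It\^o equation contracts in $L^{p_0}$. Its solutions started from $0$ at time $-n$ therefore converge to a stationary solution, and its invariant law is unique. The conditional laws of $m^\mu$ are invariant, so they equal $\zeta^{x,\mu}$. Start \eqref{frozen} from $(X,0)$ and $(X',0)$, where $(X,X')$ is an optimal coupling of $\mu,\mu'$. Applying \eqref{dis} and letting $t\to\infty$ bounds $\cW_2(m^\mu,m^{\mu'})$. It\^o's formula for the $p_0$-th power then gives the rest of \eqref{lip}.

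The strongly monotone Lipschitz map $-b(x,\cdot,m^\mu)$ has a unique zero $y_*$, and $|b(x,y,m^\mu)|$ is comparable to $|y-y_*|$. In particular $|y-y_*|\lesssim\Lambda(z,m)$. As $\sigma$ is bounded, for every $y'$,
\[
2\<y'-y_*,b(x,y',m_t)\>+(p-1)|\sigma|^2\le-\tfrac{c_2}2|y'-y_*|^2+C_p\big(1+\e^{-2\lambda t}\Lambda(z,m)^2\big).
\]
Hence $\|Y^{z,m}_t-y_*\|_p\le C_p(1+\e^{-\lambda t}\Lambda(z,m))$. Taking $m=m^\mu$ and $t\to\infty$ gives $\|\cY^{x,\mu}_t-y_*\|_p\le C_p$. Since $\Lambda$ is Lipschitz, \eqref{mom} follows, and synchronous coupling gives the first term of \eqref{mix}.

Finally, \cite[Theorem 5.6]{DGW} states that the invariant law of an It\^o equation satisfying {\bf(H2)} with $m=m'$ and bounded $\sigma$ obeys Talagrand's inequality, with a constant depending only on $c_2$ and $\sup|\sigma|$. This is \eqref{tal}.
\end{proof}

From \eqref{lip}, \eqref{mix} with $t=0$, and $|y|\lesssim|b(z,m)|+|b(x,0,m)|$, we also get
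\begin{equation}\label{growF}
|y|+\cW_2(m,\delta_0)+|F(z,m)|\lesssim\Lambda(z,m)+|x|+\cW_2(\mu,\delta_0).
\end{equation}

\subsection{Regularity of the corrector}
Lift $m$ to a random variable $\vartheta$ on an auxiliary space with expectation $\tilde\mE$. A \emph{direction} is a pair $\bv=(v,V)$, where $v\in\mR^d$ and $V$ is an $\mR^d$-valued random variable on that space. We put $|\bv|_p=|v|+\|V\|_p$. A direction is \emph{vertical} if the $x$-components of $v$ and $V$ vanish, and \emph{horizontal} if their $y$-components vanish. Set
\[
D_\bv f(z,\vartheta)=\p_zf(z,m)\cdot v+\tilde\mE[\p_mf(z,m)(\vartheta)\cdot V],\qquad D^2_{\bv,\bv'}=D_\bv D_{\bv'}.
\]

\begin{theorem}\label{poi}
The function $u_t:=\cT_tH$ satisfies, with $\Lambda=\Lambda(z,m)$,
\begin{equation}\label{dec}
|u_t|\lesssim\e^{-\lambda t}\Lambda,\qquad|D_\bv u_t|\lesssim\e^{-\lambda t}\Lambda|\bv|_2,\qquad|D^2_{\bv,\bv'}u_t|\lesssim\e^{-\lambda t}\Lambda|\bv|_4|\bv'|_2.
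\end{equation}
If $\bv$ is vertical, then
\begin{equation}\label{decv}
|D_\bv u_t|\lesssim\e^{-\lambda t}|\bv|_1,\qquad|D^2_{\bv,\bv'}u_t|\lesssim\e^{-\lambda t}|\bv|_2|\bv'|_2.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $H\not\equiv0$. We use the following finite-time facts from \cite{BLPR} (see also \cite[Theorem 3.2]{CM}). For $b,\sigma\in C^2_{b,\rm Lip}$, the flow $Z^{z,m}_t$ has derivatives up to order two, bounded in every $L^p$ on bounded time intervals. The operators $\cT_t$, $t\le1$, are uniformly bounded on $C^2_{b,\rm Lip}$, and $\p_t\cT_tf=\sL_0\cT_tf$. By the semigroup property, the derivatives of $u_t$ and their Lipschitz constants are at most $C\e^{Ct}$.

The first bound in \eqref{dec} follows from \eqref{cen} and \eqref{mix}. Let $\bv_t,\bv'_t$ be the derivatives of $(Z^{z,m}_t,Z^\vartheta_t)$ in the directions $\bv,\bv'$, and let $\bk_t$ be the mixed second derivative. The chain rule gives
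\begin{equation}\label{chain}
D_\bv u_{t+r}=\mE\,D_{\bv_r}u_t,\qquad D^2_{\bv,\bv'}u_{t+r}=\mE\big[D^2_{\bv_r,\bv'_r}u_t+D_{\bk_r}u_t\big],
\end{equation}
with right-hand sides evaluated at $(Z^{z,m}_r,Z^\vartheta_r)$. This holds for bounded $V,V'$, and by continuity for $V,V'\in L^2$.

\emph{Step 1: vertical directions.} The first bound in \eqref{decv} follows from \eqref{chain} with $t=0$ and Lemma \ref{var}. Let $a_t$ be the supremum of $|D^2_{\bv,\bv'}u_t|$ over all base points and all $|\bv|_2,|\bv'|_2\le1$ with $\bv$ vertical. By \eqref{chain} and Lemma \ref{var},
\[
a_{t+r}\le C\e^{-\lambda r}a_t+C_r\e^{-\lambda t}.
\]
Fixing $r$ large proves the second bound.

\emph{Step 2: horizontal directions.} By linearity, symmetry and Step 1, it suffices to prove \eqref{dec} for horizontal $\bv,\bv'$. Let $g_t$ be either $D_\bv u_t$ with $|\bv|_2=1$, or $D^2_{\bv,\bv'}u_t$ with $|\bv|_4=|\bv'|_2=1$. The directions $\bv_1-\bv$, $\bv'_1-\bv'$ and $\bk_1$ are vertical. So \eqref{chain} and \eqref{decv} give $g_{t+1}=\mE g_t(Z^{z,m}_1,Z^\vartheta_1)+O(\e^{-\lambda t})$, uniformly in the base point. Iterating,
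\[
g_{s+j}(z,\vartheta)=\mE g_s(Z^{z,m}_j,Z^\vartheta_j)+O(\e^{-\lambda s}),\qquad j\in\mathbb N.
\]
With $\varrho=|z-z'|+\|\vartheta-\vartheta'\|_2$ we have $|g_s(z,\vartheta)-g_s(z',\vartheta')|\lesssim\e^{Cs}(\varrho+\varrho^{1/2})$. Only the term containing $\p_{\tilde z}\p_mu_s$ needs comment. For it we use
\[
\tilde\mE\big[(|\vartheta-\vartheta'|\wedge1)|V||V'|\big]\le\|\vartheta-\vartheta'\|_2^{1/2}\|V\|_4\|V'\|_2.
\]
Now replace the fast components of $(Z^{z,m}_j,Z^\vartheta_j)$ by $\cY^{x,\mu}_j$ and $\cY^{X,\mu}_j$. The resulting expectation $\bar g_s$ does not depend on $j$, and \eqref{mix} yields
\begin{equation}\label{cauchy}
|g_{s+j}(z,\vartheta)-\bar g_s|\lesssim\e^{-\lambda s}+\e^{Cs-\lambda j}\Lambda(z,m).
\end{equation}
Using this with $s$ replaced by $s+i$, $i\in\mathbb N$, we see that $g_{s+j}$ converges as $j\to\infty$. The convergence is uniform over the base points $(z,\vartheta)+\alpha\bv+\alpha'\bv'$ with $|\alpha|,|\alpha'|\le1$. On this family $g_t$ equals $\p_\alpha u_t$ or $\p_\alpha\p_{\alpha'}u_t$, and $u_t\to0$. So the limit is zero, and $|\bar g_s|\lesssim\e^{-\lambda s}$. Finally, write $t=s+j$ with $s=\theta t+O(1)$ and $\theta>0$ small. Then \eqref{cauchy} gives \eqref{dec}.
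\end{proof}

\begin{corollary}\label{coef}
The map $\Sigma$ is bounded and Lipschitz, $|H|+|\Phi|\lesssim\Lambda$, $|B-F|\lesssim\Lambda^2$, and
\begin{equation}\label{Blip}
|B(z,m^\mu)-B(z',m')|\lesssim\big(\Lambda(z,m^\mu)+\Lambda(z',m')\big)^2\big(|z-z'|+\cW_2(m^\mu,m')\big).
\end{equation}
Moreover, $\bar B$ is Lipschitz, and $\Theta$ is bounded and Lipschitz.
\end{corollary}

\begin{proof}
Integration in $t$ shows that $\Phi$ is differentiable and that
\[
|D_\bv\Phi|\lesssim\Lambda|\bv|_2,\qquad|D_\bv\Phi(z,\vartheta)-D_\bv\Phi(z',\vartheta')|\lesssim\Lambda(z,m)|\bv|_4\,\varrho\quad\text{if }\varrho\le1.
\]
By \eqref{decv}, $\p_y\Phi$ is bounded and Lipschitz, hence so is $\Sigma$. We have $B=F+D_\bv\Phi$ with $\bv=((H,c)(z,m),(H,c)(\vartheta,m))$. Since $H=u_0$, we have $|\bv|_2\lesssim\Lambda$. If $m=m^\mu$, then also $|\bv|_4\lesssim\Lambda$ by \eqref{mom}. The direction $\bv$ is a Lipschitz function of $(z,\vartheta)$ for $|\cdot|_2$. Taking $(\vartheta,\vartheta')$ optimal, we obtain \eqref{Blip} when $\varrho\le1$. When $\varrho>1$ it follows from $|B-F|\lesssim\Lambda^2$. The last assertion follows from \eqref{lip}, \eqref{mom}, \eqref{Blip} and \eqref{AY}.
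\end{proof}

\section{Fluctuation estimates}

In this section time ranges over $[0,T+1]$. We drop the superscript from $X^\eps,Y^\eps,Z^\eps$, and write $\Lambda_t,B_t,\Sigma_t$ for the values at $(Z_t,m^\eps_t)$. Put $\Xi_t=|X_t|+\|X_t\|_2$, and let $\mE_s$ be the conditional expectation given $\xi$, $\eta$ and $(W_r)_{r\le s}$.

\subsection{Removing the singular drift}
Define
\[
U_t:=\xi+\int_0^tB^\eps_s\,\dif s+\int_0^t\Sigma_s\,\dif W_s,\qquad B^\eps_s:=B_s\mathbf 1_{\{|B_s|\le1/\eps\}}.
\]

\begin{lemma}\label{apr}
For $p\ge2$ and $0\le r\le R$,
\begin{equation}\label{block}
\big(\mE_s\Lambda_{s+r\eps^2}^p\big)^{1/p}\le C_p(1+\e^{-\lambda r}\Lambda_s)+C_{p,R}\,\eps(\Lambda_s+\eps\,\Xi_s).
\end{equation}
Moreover, $\|\Lambda_t\|_p+\|Z_t\|_p+\|B_t\|_p\le C_p$ and $\|B_t-B^\eps_t\|_p+\|X_t-U_t\|_p\le C_p\eps$.
\end{lemma}

\begin{proof}
In the time variable $r$, the process $Z_{s+r\eps^2}$ solves \eqref{frozen} up to the additional terms $(\eps^2F+\eps H)\dif r+\eps G\,\dif W^1_r$ and $\eps c\,\dif r$, with rescaled Brownian motions. Compare it with the frozen solution started from $Z_s$. Along that solution the additional terms are controlled by \eqref{mom}, \eqref{growF} and $|H|\lesssim\Lambda$. Apply Gronwall's lemma, first in $L^2$ to control the laws and then conditionally in $L^p$. The difference is at most $C_{p,R}\eps(\Lambda_s+\eps\Xi_s)$, and \eqref{mom} gives \eqref{block}.

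Let $M=\sup_t\|\Lambda_t\|_p$. It is finite, and bounded uniformly for $\eps$ away from zero. The slow equation and \eqref{growF} give $\sup_t\|X_t\|_p\lesssim M/\eps$. Choose $R$ with $C_p\e^{-\lambda R}\le1/4$. Then \eqref{block} gives $M\le C+M/4+C\eps M$. Hence $M\lesssim1$ and $\|X_t\|_p\lesssim1/\eps$.

Let $\Phi_j=\int_0^ju_t\,\dif t$, so that $\sL_0\Phi_j=u_j-H$. Apply the It\^o formula of \cite{BLPR} to $\eps\Phi_j(Z_t,m^\eps_t)$ and let $j\to\infty$. This gives
\begin{equation}\label{ito}
X_t=\xi+\int_0^tB_s\,\dif s+\int_0^t\Sigma_s\,\dif W_s+\eps\mathcal R_t .
\end{equation}
Here $\mathcal R_t$ is the limit of the sum of the boundary values of $\Phi_j$, the martingale $\int\p_x\Phi_j\,G\,\dif W^1$, and the time integral of
\[
F\cdot\p_x\Phi_j+\tfrac12GG^*:\p^2_x\Phi_j+\tilde\mE\big[\tilde F\cdot\p^x_m\Phi_j(\tilde Z_s)+\tfrac12\tilde G\tilde G^*:\p_{\tilde x}\p^x_m\Phi_j(\tilde Z_s)\big],
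\]
where tildes refer to an independent copy. The last term is a sum of terms $\frac12D^2_{\bv,\bv}\Phi_j$, in which $v=0$ and $V$ is a column of $\tilde G$ multiplied by an independent symmetric sign. Thus \eqref{dec} applies to every term, and $\|\mathcal R_t\|_p\lesssim1+\sup_s\|X_s\|_{2p}\lesssim1/\eps$.

Since $|B_s|\lesssim\Lambda_s^2+\Xi_s$, Gronwall's lemma in \eqref{ito} gives $\|X_t\|_p\lesssim1$ for all $p$. Consequently $\mathcal R_t$, $B_t$ and $Z_t$ are bounded in every $L^p$. It remains to note that $|B_t-B^\eps_t|\le\eps|B_t|^2$.
\end{proof}

\subsection{Distance to local equilibrium}
Let $q=d_1+5$, $n=2q$ and $w(x)=\<x\>^{-n}$. Convolve $\<x\>^{-q}$ with a nonzero, nonnegative Schwartz function whose Fourier transform has compact support, and normalize. We obtain a probability density $\kappa$ on $\mR^{d_1}$ that is comparable to $\<x\>^{-q}$ and has compactly supported Fourier transform.

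Let $R\ge1$ be a large number, to be fixed in Section \ref{secent}. Until then, \emph{implied constants do not depend on $R$}. Take $\eps\le1/R$, let $N$ have law $\kappa$ and be independent of everything else, and set
\[
\delta=R\eps,\qquad h=R\eps^2=\delta^2/R,\qquad S_t=U_t+\delta N,\qquad\pi_t=\cL_{S_t}.
\]
For a density $\pi$ of the form $\kappa_\delta*\mu$ with $\mu\in\sP_2(\mR^{d_1})$, define
\[
I(\pi)=\int\frac{|\Theta(x,\pi)\nabla\pi(x)|^2}{\pi(x)}\dif x,\qquad Q(x)=\int w_\delta(x-x')|\Theta(x,\pi)\nabla\pi(x')|^2\dif x'.
\]

\begin{lemma}
For such $\pi$, the density $\gamma_\delta*\pi$ is comparable to $\pi$, and for $k=1,2$,
\begin{equation}\label{k1}
\pi(x+v)\lesssim\<v/\delta\>^q\pi(x),\qquad|\nabla^k\pi|\lesssim\delta^{-k}\pi,\qquad\int\<v/\delta\>^2w_\delta(v)\pi(x-v)\dif v\lesssim\pi(x).
\end{equation}
For $f=\pi$ or $f=\gamma_\delta*\pi$, and any $e\in\mR^{d_1}$,
\begin{equation}\label{k2}
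|\p_ef(x+v)|^2+\delta^2|\nabla\p_ef(x+v)|^2\lesssim\<v/\delta\>^n\,(w_\delta*|\p_e\pi|^2)(x).
\end{equation}
Finally,
\begin{equation}\label{k3}
\int Q/\pi\lesssim I(\pi)+1 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is inherited from $\kappa(x+v)\lesssim\<v\>^q\kappa(x)$. It implies the comparability and the third bound. For both choices of $f$ we have $f=\psi_\delta*\pi$ with a fixed Schwartz function $\psi$. This gives the second bound. It also gives \eqref{k2}, by the Cauchy--Schwarz inequality and $(|\psi|+|\nabla\psi|)(x+v)\lesssim\<v\>^nw(x)$. Since $\Theta$ is Lipschitz,
\[
\frac{|\Theta(x,\pi)\nabla\pi(x')|^2}{\pi(x)}\lesssim\Big\<\frac{x-x'}\delta\Big\>^{q+2}\Big(\frac{|\Theta(x',\pi)\nabla\pi(x')|^2}{\pi(x')}+\pi(x')\Big),
\]
and \eqref{k3} follows by integration.
\end{proof}

For a square integrable pair $(S,Y)$ with values in $\mR^{d_1}\times\mR^{d_2}$, put
\[
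\sd_\mu(S,Y)^2:=\mE\,\cW_2(\cL_{Y|S},\zeta^{S,\mu})^2 .
\]
Coupling the conditional laws optimally, with an independent randomization, we get a variable $Y^\circ$ with $\cL_{Y^\circ|S}=\zeta^{S,\mu}$ and $\|Y-Y^\circ\|_2=\sd_\mu(S,Y)$. We call it an \emph{equilibrium partner}. The quantity $\sd_\mu(S,Y)$ is $1$-Lipschitz in $Y\in L^2$, and Lipschitz in $\mu$ by \eqref{lip}. The next lemma is a substitute for continuity in $S$. Below, $\Gamma,\Gamma'$ are standard Gaussian vectors, independent of each other and of all other variables.

\begin{lemma}\label{smooth}
For any two pairs $(S,Y)$ and $(S',Y')$,
\begin{equation}\label{sm1}
\sd_\mu(S+\delta\Gamma',Y)\lesssim\sd_\mu(S',Y')+\|Y-Y'\|_2+\delta^{-1}\|S-S'\|_2+\delta .
\end{equation}
If $S=U+\delta N$ with $N$ independent of $(U,Y)$, then
\begin{equation}\label{sm2}
\sd_\mu(S,Y)\lesssim\sd_\mu(S+\delta\Gamma+\delta\Gamma',Y)+\delta .
\end{equation}
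\end{lemma}

\begin{proof}
For \eqref{sm1}, replace $Y$ by an equilibrium partner $Y^\circ$ of $(S',Y')$. This costs the first two terms. Put $\tilde S=S+\delta\Gamma'$. The quantity $\mE\,\KL(\cL_{Y^\circ|\tilde S,S'}|\zeta^{S',\mu})$ is the mutual information of $Y^\circ$ and $\tilde S$ given $S'$. By data processing it is at most that of $S$ and $\tilde S$ given $S'$, hence at most
\[
\mE\,\KL\big(\gamma_\delta(\cdot-S)\,|\,\gamma_\delta(\cdot-S')\big)=\|S-S'\|_2^2/(2\delta^2).
\]
By \eqref{tal} and \eqref{lip},
\[
\mE\,\cW_2(\cL_{Y^\circ|\tilde S,S'},\zeta^{\tilde S,\mu})^2\lesssim\delta^{-2}\|S-S'\|_2^2+\|\tilde S-S'\|_2^2 .
\]
Convexity of $\cW_2^2$ removes the conditioning on $S'$, and \eqref{sm1} follows.

For \eqref{sm2}, let $\pi,\tilde\pi$ be the densities of $S$ and $S+\delta\Gamma+\delta\Gamma'$. Let $\nu_x,\tilde\nu_x$ be the corresponding conditional laws of $Y$. Since $\hat\kappa$ has compact support, $\kappa=\chi*\gamma*\gamma*\kappa$ for a real Schwartz function $\chi$. Therefore
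\[
\pi(x)\nu_x=\int\chi_\delta(x-x')\tilde\pi(x')\tilde\nu_{x'}\,\dif x'.
\]
By \eqref{k1}, $|\chi_\delta|*\tilde\pi\lesssim\pi$. So $\nu_x$ is a signed mixture of bounded total variation. Lemma \ref{signed} and \eqref{lip} give
\[
\pi(x)\cW_2(\nu_x,\zeta^{x,\mu})^2\lesssim\int|\chi_\delta(x-x')|\,\tilde\pi(x')\big[\cW_2(\tilde\nu_{x'},\zeta^{x',\mu})^2+|x-x'|^2\big]\dif x'.
\]
Now integrate in $x$.
\end{proof}

We next measure how far one block of length $h$ moves an exact local equilibrium. Only the degenerate Fisher information $I$ appears in the bound.

\begin{lemma}\label{equil}
Let $\pi=\pi_s$ for some $s$. Put $\cY^x=\cY^{x,\pi}$ and $\Delta^x=\eps\int_0^R\Sigma(x,\cY^x_r,m^\pi)\dif W_r$. Let $S$ have law $\pi$ and be independent of the two-sided Brownian motion $W$. Then
\[
\sd_\pi(S+\Delta^S+\delta\Gamma,\cY^S_R)^2\lesssim hI(\pi)+\delta^2 .
\]
\end{lemma}

\begin{proof}
Since $h\le\delta^2$, Burkholder's inequality and \eqref{lip} give
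\begin{equation}\label{Del}
\|\Delta^x\|_p\le C_p\delta\quad\text{for all }p,\qquad\|\Delta^x-\Delta^{x'}\|_{p_0}\lesssim\delta|x-x'|.
\end{equation}
Given $W$, the variable $\tilde S=S+\Delta^S+\delta\Gamma$ has density
$f(x)=\int\pi(x')\gamma_\delta(x-x'-\Delta^{x'})\dif x'$.
We shall use
\[
(\gamma_\delta+\delta|\nabla\gamma_\delta|)(v-\Delta)\lesssim w_\delta(v)\<\Delta/\delta\>^n .
\]
Together with H\"older's inequality and $p_0>2$, this gives
\[
\mE|\cY^{\tilde S}_R-\cY^S_R|^2\lesssim\iint\pi(x')w_\delta(x-x')\,\mE\big[\<\Delta^{x'}/\delta\>^n|\cY^x_R-\cY^{x'}_R|^2\big]\dif x\,\dif x'\lesssim\delta^2 .
\]
So it suffices to estimate $\sd_\pi(\tilde S,\cY^{\tilde S}_R)$.

Given $\tilde S=x$, the law of $W$ has density $f(x)/\mE f(x)$ with respect to Wiener measure, under which $\cY^x_R$ has law $\zeta^{x,\pi}$. Put $\tilde\pi=\gamma_\delta*\pi$. By \eqref{tal} and data processing,
\begin{equation}\label{chi}
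\sd_\pi(\tilde S,\cY^{\tilde S}_R)^2\lesssim\int\mE\Big[f\log\frac f{\mE f}\Big]\le\int\mE\Big[f\log\frac f{\tilde\pi}\Big]\le\int\frac{\mE|f-\tilde\pi|^2}{\tilde\pi}.
\end{equation}
We split $f(x)-\tilde\pi(x)$ at $\tilde\pi(x-\Delta^x)$. By the mean value theorem, H\"older's inequality, \eqref{Del} and \eqref{k1},
\begin{equation}\label{chi1}
\|f(x)-\tilde\pi(x-\Delta^x)\|_2\lesssim\int\pi(x')w_\delta(x-x')|x-x'|\dif x'\lesssim\delta\,\pi(x).
\end{equation}

For the other part, fix $x$. Take an orthonormal eigenbasis $(e_i)$ of $\bar A(x,\pi)$, with eigenvalues $\alpha_1\le\dots\le\alpha_{d_1}$. Then $M_i=e_i\cdot\Delta^x/\delta$ is the terminal value of a continuous martingale whose bracket is bounded by a constant and has mean $h\alpha_i/\delta^2$. Hence $\mE|M_i|^p\le C_ph\alpha_i/\delta^2$ for every $p\ge2$.

Pass from $x$ to $x-\Delta^x$ one coordinate at a time, \emph{in increasing order of the eigenvalues}. By \eqref{k2}, the square of the $i$-th increment of $\tilde\pi$ is at most
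\[
C\delta^2M_i^2\Big(1+\sum_{j\le i}|M_j|\Big)^n(w_\delta*|\p_{e_i}\pi|^2)(x).
\]
Because of the ordering,
\[
\mE\Big[M_i^2\Big(1+\sum_{j\le i}|M_j|\Big)^n\Big]\lesssim\mE M_i^2+\sum_{j\le i}\mE|M_j|^{n+2}\lesssim h\alpha_i/\delta^2 .
\]
Summing over $i$ gives
\begin{equation}\label{chi2}
\mE|\tilde\pi(x-\Delta^x)-\tilde\pi(x)|^2\lesssim h\sum_i\alpha_i\,(w_\delta*|\p_{e_i}\pi|^2)(x)=hQ(x).
\end{equation}
Insert \eqref{chi1} and \eqref{chi2} in \eqref{chi}, and use \eqref{k3}.
\end{proof}

Set $D_t=\sd_{\pi_t}(S_t,Y_t)$ and $I_t=I(\pi_t)$. Lemma \ref{apr} gives $D_t\lesssim1$.

\begin{proposition}
There is $C_0$, independent of $R$ and $\eps$, such that for all large $R$ and all $s\le T$,
\begin{equation}\label{rec}
D_{s+h}^2\le\tfrac12D_s^2+C_0(hI_s+\delta^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y'_s$ be an equilibrium partner of $(S_s,Y_s)$. For $t\in[s,s+h]$, let
\[
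\dif Y'_t=\eps^{-2}b(S_s,Y'_t,m^{\pi_s})\dif t+\eps^{-1}\sigma(S_s,Y'_t,m^{\pi_s})\dif W^2_t,\qquad\Delta=\int_s^{s+h}\Sigma(S_s,Y'_t,m^{\pi_s})\dif W_t .
\]
The pair $(S_s,Y'_t)$ has law $m^{\pi_s}$ for all $t$. The triple $(S_s,\Delta,Y'_{s+h})$ has the law of $(S,\Delta^S,\cY^S_R)$ in Lemma \ref{equil}.

By Lemma \ref{apr}, $\|X_t-S_s\|_2\lesssim\delta$. So \eqref{dis} and the boundedness of $c$ give
\[
\|Y_t-Y'_t\|_2^2\le\e^{-\lambda(t-s)/\eps^2}D_s^2+C\delta^2 .
\]
As $\Sigma$ is Lipschitz, it follows that
\[
\|S_{s+h}-S_s-\Delta\|_2^2\lesssim h^2+\int_s^{s+h}\big(\|Y_t-Y'_t\|_2^2+\delta^2\big)\dif t\lesssim\eps^2D_s^2+\delta^4 .
\]
Replacing the reference measure $\pi_{s+h}$ by $\pi_s$ in $D_{s+h}$ costs $O(\delta)$. Now apply \eqref{sm2}. Then apply \eqref{sm1} to the pairs $(S_{s+h}+\delta\Gamma,Y_{s+h})$ and $(S_s+\Delta+\delta\Gamma,Y'_{s+h})$, and use Lemma \ref{equil}. The result is
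\[
D_{s+h}^2\le C_0\big[(\e^{-\lambda R}+R^{-2})D_s^2+hI_s+\delta^2\big].\qedhere
\]
\end{proof}

\subsection{Entropy dissipation}\label{secent}
For fixed $t$, let $Y^\circ$ be an equilibrium partner of $(S_t,Y_t)$. Write $B^\circ,\Sigma^\circ,\Lambda^\circ$ for the values at $(S_t,Y^\circ,m^{\pi_t})$, and put
$\varrho_t=|X_t-S_t|+|Y_t-Y^\circ|+\cW_2(m^\eps_t,m^{\pi_t})$.
Note that $N$ has a fourth moment. By Lemmas \ref{erg} and \ref{apr} and Corollary \ref{coef},
\begin{equation}\label{err}
\|\varrho_t\|_2\lesssim D_t+\delta,\quad\|\varrho_t\|_4\lesssim1,\quad|\Sigma_t-\Sigma^\circ|\lesssim\varrho_t,\quad|B_t-B^\circ|\lesssim(\Lambda_t+\Lambda^\circ)^2\varrho_t .
\end{equation}

\begin{lemma}
There is $C_1$, independent of $R$ and $\eps$, such that for almost every $t$,
\begin{equation}\label{ent}
\frac{\dif}{\dif t}\Ent(\pi_t)\le-\tfrac14I_t+C_1(1+\delta^{-2}D_t^2).
\end{equation}
\end{lemma}

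\begin{proof}
Write $\pi=\pi_t$, $\ell=\log\pi$ and $\Theta=\Theta(\cdot,\pi)$. By \eqref{k1}, $|\nabla^k\ell|\lesssim\delta^{-k}$ for $k=1,2$. Since $B^\eps$ and $\Sigma$ are bounded, $|\p_t\pi|\le C_\eps\pi$. Also $|\ell(x)|\le C_\eps\log(2+|x|)$. We may therefore differentiate under the integral and integrate by parts:
\[
\frac{\dif}{\dif t}\Ent(\pi_t)=\mE\big[B^\eps_t\cdot\nabla\ell(S_t)+\tfrac12\Sigma_t\Sigma_t^*:\nabla^2\ell(S_t)\big].
\]
We have $\mE[B^\circ\cdot\nabla\ell(S_t)]=-\int\pi\operatorname{div}\bar B=O(1)$. So by \eqref{err} the drift contributes $O(1+D_t/\delta)$.

For the second-order term we expand $\Sigma_t$ around $\Sigma^\circ$. Since $\nabla^2\ell=\nabla^2\pi/\pi-\nabla\ell\otimes\nabla\ell$, the bounds \eqref{k2} and \eqref{k3} give
\[
\mE|\nabla^2\ell(S_t)\Sigma^\circ|^2=\int|\nabla^2\ell\,\Theta|^2\pi\lesssim\delta^{-2}(I_t+1).
\]
Hence
\[
\mE[\Sigma_t\Sigma_t^*:\nabla^2\ell(S_t)]=\int(\bar A:\nabla^2\ell)\,\pi+O\big((1+D_t/\delta)\sqrt{I_t+1}+(1+D_t/\delta)^2\big).
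\]
Summing over the columns $\theta$ of $\Theta$,
\[
\int(\bar A:\nabla^2\ell)\,\pi=-I_t-\sum_\theta\int\big(\theta\operatorname{div}\theta+(\theta\cdot\nabla)\theta\big)\cdot\nabla\pi .
\]
For Lipschitz $\theta$, mollification shows that, in the sense of distributions,
\[
\operatorname{div}\big((\theta\cdot\nabla)\theta-\theta\operatorname{div}\theta\big)=\operatorname{Tr}(\nabla\theta\,\nabla\theta)-(\operatorname{div}\theta)^2 ,
\]
and the right-hand side is bounded. So each integral in the sum equals $2\int(\operatorname{div}\theta)\,\theta\cdot\nabla\pi+O(1)=O(\sqrt{I_t}+1)$. Young's inequality completes the proof.
\end{proof}

The weight in the last bound of \eqref{err} requires a conditional moment estimate.

\begin{lemma}\label{cond}
If $R$ is large and $\eps\le\eps_0(R)$, then $\mE[\Lambda_t^4|S_t]\le C+g_t(S_t)$, where $g_t\ge0$ and $\|g_t(S_t)\|_2\lesssim\eps^4+2^{-t/h}$.
\end{lemma}

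\begin{proof}
Let $f_t(x)=\mE[\Lambda_t^4\kappa_\delta(x-U_t)]/\pi_t(x)$ and $L=\<(U_{s+h}-U_s)/\delta\>^q$. Since $h|B^\eps|\le\delta$, $h\le\delta^2$ and $\Sigma$ is bounded, we have $\mE_sL^2\lesssim1$. The ratio $\kappa_\delta(x-U_{s+h})/\kappa_\delta(x-U_s)$ lies between $(CL)^{-1}$ and $CL$. Thus $\pi_{s+h}$ and $\pi_s$ are comparable. The conditional Cauchy--Schwarz inequality and \eqref{block} with $p=8$ give
\[
f_{s+h}(x)\le\theta f_s(x)+C_2+C_R\,\eps^8\,\mE[\Xi_s^4|S_s=x],\qquad\theta=C(\e^{-\lambda R}+C_R\eps)^4 .
\]
Put $g_t=(f_t-2C_2)_+$. If $\theta$ and $\eps$ are small, then
$\|g_{s+h}\|_{L^2(\pi_{s+h})}\le\frac12\|g_s\|_{L^2(\pi_s)}+\eps^4$.
For $s\le h$ we have $\|g_s\|_{L^2(\pi_s)}\le\|\Lambda_s\|_8^4\lesssim1$. Now iterate.
\end{proof}

We now fix $R\ge16C_0C_1$ so large that \eqref{rec} and Lemma \ref{cond} hold, and assume $\eps\le\eps_0(R)$. From here on constants may depend on $R$, so $\delta\lesssim\eps$. Define
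\[
\sE_t:=\Ent(\pi_t)+2C_1\delta^{-2}\int_t^{t+h}D_r^2\,\dif r=\Ent(\pi_t)+O(1).
\]
When we differentiate and use \eqref{rec} and \eqref{ent}, the terms in $D_t^2$ cancel. Since $h/\delta^2=1/R$, we obtain
\begin{equation}\label{lya}
\frac{\dif}{\dif t}\sE_t\le-\tfrac18I_t+C .
\end{equation}
Let $\hat B_t(x)=\mE[B^\eps_t|S_t=x]$ and $\hat A_t(x)=\mE[\Sigma_t\Sigma_t^*|S_t=x]$, and put
\[
e_t^2:=\int\big(|\hat B_t-\bar B(\cdot,\pi_t)|^2+|\hat A_t^{1/2}-\Theta(\cdot,\pi_t)|^2\big)\pi_t .
\]
The following is our main fluctuation estimate.

\begin{proposition}\label{key}
For $0\le s\le t\le T$,
\[
\int_s^t(D_r^2+e_r^2)\,\dif r\lesssim\eps^2\Big(1+\big(\Ent(\pi_s)-\Ent(\pi_t)\big)_+\Big).
\]
\end{proposition}

\begin{proof}
Since $D$ is bounded, $\int_s^tD_r^2\dif r\le Ch+\int_s^tD_{r+h}^2\dif r$. Then \eqref{rec} gives $\int_s^tD_r^2\dif r\lesssim\eps^2(1+\int_s^tI_r\dif r)$, and \eqref{lya} bounds the last integral as required.

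By \eqref{AY}, applied conditionally on $S_r$, and by \eqref{err}, the diffusion part of $e_r$ is $O(D_r+\eps)$. For the drift, note that $\mE[(\Lambda^\circ)^4|S_r]\lesssim1$ by \eqref{mom}. So \eqref{err} and Lemma \ref{cond} give
\[
\big|\mE[B_r-B^\circ|S_r]\big|\lesssim(1+g_r(S_r))^{1/2}\,\mE[\varrho_r^2|S_r]^{1/2}.
\]
The $L^2$ norm of the right-hand side is at most $\|\varrho_r\|_2+\|g_r(S_r)\|_2^{1/2}\|\varrho_r\|_4$. Since $\|B_r-B^\eps_r\|_2\lesssim\eps$, we get $e_r^2\lesssim D_r^2+\eps^2+2^{-r/h}$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

The Lipschitz property of $\bar B$ and $\Theta$ is in Corollary \ref{coef}. By the moment bounds we may assume $\eps\le\eps_0$. Put $\beta_t=\cW_2(\pi_t,\bar\mu_t)$. Lemma \ref{apr}, \eqref{err} and \eqref{lip} give
\begin{equation}\label{red}
\cW_2(\cL_{X_t},\bar\mu_t)\le\beta_t+C\eps,\qquad\cW_2(m^\eps_t,m^{\bar\mu_t})\lesssim\beta_t+D_t+\eps .
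\end{equation}

We use the mimicking theorem \cite[Corollary 3.7]{BrS}. It states that an It\^o process with integrable characteristics has the same time marginals as some weak solution of the equation whose drift and diffusion matrix are the conditional expectations of those characteristics given the current position. No non-degeneracy is needed. So there is a weak solution of
\[
\dif\hat S_t=\hat B_t(\hat S_t)\dif t+\hat A_t^{1/2}(\hat S_t)\dif\hat W_t\qquad\text{with }\cL_{\hat S_t}=\pi_t\text{ for all }t.
\]
Let $P_{s,t}$ be the transition kernel of the It\^o equation with coefficients $(\bar B,\Theta)(\cdot,\bar\mu_r)$. Solve that equation from $\hat S_s$ at time $s$, with the noise $\hat W$. Gronwall's lemma gives the first of the bounds
\begin{equation}\label{gr}
\cW_2(\pi_t,\pi_sP_{s,t})^2\lesssim\int_s^t(e_r^2+\beta_r^2)\dif r,\qquad\cW_2(\pi_0P_{0,t},\bar\mu_t)\lesssim\eps .
\end{equation}
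The second follows from $\bar\mu_t=\bar\mu_0P_{0,t}$ and $\beta_0\lesssim\eps$.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Take $s=0$ in \eqref{gr} and apply Gronwall's lemma again. The second moment of $\pi_T$ is bounded, so $\Ent(\pi_T)\ge-C$. Proposition \ref{key} then yields
\[
\sup_{t\le T}\beta_t^2+\int_0^TD_t^2\,\dif t\lesssim\eps^2\big(1+\Ent(\pi_0)_+\big).
\]
Since $\pi_0=\kappa_\delta*\cL_\xi\lesssim\delta^{-d_1}$, we always have $\Ent(\pi_0)\le C+d_1\log(1/\eps)$. In case (ii), convexity gives $\Ent(\pi_0)\le\Ent(\rho)$. In view of \eqref{red}, this proves (i), (ii) and the statement on the joint law.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Fix $t\in(0,T]$. We show that each dyadic time interval contributes an error of order $\eps$, up to a logarithm of its relative position, and that early errors are damped.

\emph{Step 1.} We claim that
\begin{equation}\label{dy}
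\Ent(\pi_s)-\Ent(\pi_t)\lesssim1+\log(t/s),\qquad0<s\le t.
\end{equation}
Let $\tilde\pi_r=\gamma_{\sqrt t}*\pi_r$. Then $\nabla^2\log\tilde\pi_r\ge-1/t$, and the Fisher information $J(\tilde\pi_r)=\int|\nabla\tilde\pi_r|^2/\tilde\pi_r$ is at most $d_1/t$. For $r,r'\le t$ we have $\|S_r-S_{r'}\|_2\lesssim\sqrt t$. So Gibbs' inequality and Taylor's formula give
\[
\Ent(\tilde\pi_{r'})\ge\mE\log\tilde\pi_r(S_{r'}+\sqrt t\,\Gamma)\ge\Ent(\tilde\pi_r)-C.
\]
Thus $\Ent(\tilde\pi_r)=\Ent(\tilde\pi_0)+O(1)$. Next we use de Bruijn's identity and Stam's inequality $1/J(\rho*\rho')\ge1/J(\rho)+1/J(\rho')$; see \cite{DCT}. They give
\[
0\le\Ent(\pi_r)-\Ent(\tilde\pi_r)=\frac12\int_0^tJ(\gamma_{\sqrt\tau}*\pi_r)\dif\tau\le\frac{d_1}2\log\Big(1+\frac{tJ(\pi_r)}{d_1}\Big).
\]
By ellipticity, $J(\pi_r)\lesssim I_r$. Hence $k_r:=\sE_r-\Ent(\tilde\pi_0)$ satisfies $k_r\ge-C$ and $\e^{2k_r/d_1}\lesssim1+tI_r$ on $[0,t]$. By \eqref{lya}, the positive function $\phi_r=\e^{-2k_r/d_1}$ satisfies $\phi_r'\ge(C^{-1}-C\phi_r)/t$. So $\phi_s\gtrsim s/t$. This bounds $k_s-k_t$ and proves \eqref{dy}.

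By Proposition \ref{key}, $\int_{2^{-j}t}^te_r^2\,\dif r\lesssim j\eps^2$ for $j\ge1$. Therefore
\begin{equation}\label{dy2}
\Big(\int_{t/2}^te_r^2\,\dif r\Big)^{1/2}+t^{-1/2}\int_0^{t/2}e_r\,\dif r\lesssim\eps\sum_{j\ge1}2^{-j/2}\sqrt j\lesssim\eps .
\end{equation}

\emph{Step 2.} Let $\nu_r=\pi_rP_{r,t}$. We claim that
\begin{equation}\label{early}
\cW_2(\nu_0,\nu_{t/2})\lesssim t^{-1/2}\int_0^{t/2}(e_r+\beta_r)\dif r .
\end{equation}
We may mollify the coefficients of $P$ in $x$. This preserves the Lipschitz and ellipticity constants, and produces a uniformly small error that disappears in the limit. For $f\in C_c^\infty$ and $r\le t/2$, It\^o's formula gives
\[
\frac{\dif}{\dif r}\int f\,\dif\nu_r=\int\Big[(\hat B_r-\bar B(\cdot,\bar\mu_r))\cdot\nabla P_{r,t}f+\tfrac12(\hat A_r-\bar A(\cdot,\bar\mu_r)):\nabla^2P_{r,t}f\Big]\pi_r .
\]
The matrices $\hat A$ and $\bar A$ are bounded. So by Lemma \ref{grad} the modulus of the right-hand side is at most $Ct^{-1/2}(e_r+\beta_r)\|\nabla f\|_{L^2(\nu_r)}$. By Riesz's theorem, $\nu_r$ solves a continuity equation whose velocity has $L^2(\nu_r)$ norm at most $Ct^{-1/2}(e_r+\beta_r)$. This norm bounds the $\cW_2$ speed of the curve \cite[Theorem 8.3.1]{AGS}, which proves \eqref{early}.

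Finally, combine \eqref{gr} for $s=t/2$ with \eqref{dy2} and \eqref{early}. We get $\beta_t^2\lesssim\eps^2+\int_0^t\beta_r^2\,\dif r$. Gronwall's lemma and \eqref{red} give \eqref{sharp}.
\end{proof}

\section{Appendix}

The first lemma uses the notation of the proof of Theorem \ref{poi}.

\begin{lemma}\label{var}
We have $\mE|\bv_t|_2^2\lesssim|\bv|_2^2$, uniformly in $t$. The directions $\bv_t-\bv$ and $\bk_t$ are vertical, and $\mE|\bk_t|_1\le C_t|\bv|_2|\bv'|_2$. If $\bv$ is vertical, then
\[
\mE|\bv_t|_2^2\lesssim\e^{-\lambda t}|\bv|_2^2,\qquad\mE|\bv_t|_1\lesssim\e^{-\lambda t}|\bv|_1 .
\]
\end{lemma}

\begin{proof}
Verticality holds because the frozen flow does not move the $x$-components. The bound on $\bk_t$ follows from the finite-time bounds on second derivatives and the Cauchy--Schwarz inequality. The $L^2$ bounds follow by applying \eqref{dis} to difference quotients, first of $Z^\vartheta$ and then of $Z^{z,m}$.

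For the $L^1$ bound, write $\bv_t=(v_t,V_t)$ and $V_t=\mathsf J_tV+\check V_t$, where $\mathsf J_t=\p_zZ^{z,m}_t|_{z=\vartheta}$. Applying {\bf(H2)} conditionally on $(\vartheta,V)$ gives $\|\mathsf J_tV\|_1\le\e^{-c_2t/2}\|V\|_1$. The process $\check V$ starts from zero and solves the linearization of \eqref{frozen}, with forcing terms in the drift and in the diffusion. These are the averages of $\p_mb$ and $\p_m\sigma$ against an independent copy of $\mathsf J_tV$. They are therefore bounded pointwise by $C\e^{-c_2t/2}\|V\|_1$. Since $p_0>2$, the linearized form of \eqref{dis} absorbs them and gives $\|\check V_t\|_2\lesssim\e^{-\lambda t}\|V\|_1$. Finally, $v_t$ solves a dissipative linear It\^o equation with forcing bounded by $C\|V_t\|_1$. Hence $\|v_t\|_2\lesssim\e^{-\lambda t}|\bv|_1$.
\end{proof}

The next lemma extends the convexity of $\cW_2^2$ to signed mixtures, up to a constant.

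\begin{lemma}\label{signed}
Let $\nu$, $\zeta$ and a measurable family $(\nu_\theta)$ belong to $\sP_2$. Suppose that $\nu=\int\nu_\theta\,\alpha(\dif\theta)$ for a finite signed measure $\alpha$, whose negative part has mass $a$. Then
\[
\cW_2(\nu,\zeta)^2\le8(1+a)K,\qquad K:=\int\cW_2(\nu_\theta,\zeta)^2\,|\alpha|(\dif\theta).
\]
\end{lemma}

\begin{proof}
The positive part $\alpha_+$ has mass $1+a$. Put $\tau=a/(1+a)$ and $\nu^\flat=(1-\tau)\nu+\tau\zeta$. Compare both $\nu^\flat$ and $\zeta$ with
\[
\frac1{1+a}\Big(\nu+\int\nu_\theta\,\alpha_-(\dif\theta)\Big)=\frac1{1+a}\int\nu_\theta\,\alpha_+(\dif\theta).
\]
Convexity gives $\cW_2(\nu^\flat,\zeta)^2\le2K/(1+a)$.

Let $\Pi$ be an optimal transport kernel from $\nu^\flat$ to $\zeta$. Iterating $\nu^\flat=(1-\tau)\nu+\tau\nu^\flat\Pi$, we get
\[
\nu^\flat=(1-\tau)\sum_{i\ge0}\tau^i\nu\Pi^i,\qquad\zeta=(1-\tau)\sum_{i\ge0}\tau^i\nu\Pi^{i+1}.
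\]
Let $(y_i)$ be the Markov chain with kernel $\Pi$ and initial law $\nu$, and put $l_i=\|y_{i+1}-y_i\|_2$. The first identity shows that $(1-\tau)\sum_i\tau^il_i^2=\cW_2(\nu^\flat,\zeta)^2$. Let $L$ be an independent integer variable with $\mathbb P(L\ge i)=\tau^i$. The second identity shows that $y_{L+1}$ has law $\zeta$. Using $\tau^{i\vee j}=\tau^{|i-j|/2}\tau^{i/2}\tau^{j/2}$ and Schur's test,
\[
\cW_2(\nu,\zeta)^2\le\sum_{i,j}\tau^{i\vee j}l_il_j\le\frac{1+\sqrt\tau}{1-\sqrt\tau}\sum_i\tau^il_i^2\le\frac{4\,\cW_2(\nu^\flat,\zeta)^2}{(1-\tau)^2}\le8(1+a)K.\qedhere
\]
\end{proof}

\begin{lemma}\label{grad}
Let $P_{r,t}$ be the transition kernel of an It\^o equation with drift $\mathsf b$ and diffusion coefficient $\mathsf s$. Suppose that both are continuous in time and have bounded space derivatives of all positive orders, and that $\mathsf s$ and $\mathsf s^{-1}$ are bounded. Then for $f\in C_c^\infty$ and $r<t\le T$,
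\[
|\nabla P_{r,t}f|^2+(t-r)|\nabla^2P_{r,t}f|^2\le CP_{r,t}|\nabla f|^2 .
\]
The constant depends only on $T$, the dimension, and the bounds on $\nabla\mathsf b$, $\nabla\mathsf s$, $\mathsf s$ and $\mathsf s^{-1}$.
\end{lemma}

\begin{proof}
Let $u_r=P_{r,t}f$. Differentiating the flow gives the bound on $\nabla u_r$. The Bismut--Elworthy--Li formula \cite{EL} gives $|\nabla P_{r,r'}g|^2\lesssim(r'-r)^{-1}P_{r,r'}g^2$. Differentiating the backward equation and using Duhamel's formula,
\[
\p_iu_r=P_{r,t}\p_if+\int_r^tP_{r,r'}\big(\p_i\mathsf b\cdot\nabla u_{r'}+\tfrac12\p_i(\mathsf s\mathsf s^*):\nabla^2u_{r'}\big)\dif r'.
\]
For $\iota>0$, the function $M(r)=\sup_x|\nabla^2u_r|/(P_{r,t}|\nabla f|^2+\iota)^{1/2}$ is bounded. Differentiate the last formula once more and use $P_{r,r'}P_{r',t}=P_{r,t}$. We get
\[
M(r)\lesssim(t-r)^{-1/2}+\int_r^t(r'-r)^{-1/2}(1+M(r'))\dif r'.
\]
The singular Gronwall lemma gives $M(r)\lesssim(t-r)^{-1/2}$. Now let $\iota\to0$.
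\end{proof}

\end{document}
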